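\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem*{df-no-num}{Definition}
\newtheorem*{kl-no-num}{Key Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{kl}[thm]{Key Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk-no-num}{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ch}{{\rm Ch}}
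\newcommand{\cores}{{\rm cor}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}
\title[A degree six invariant of adjoint $E_6$]{A cohomological invariant of degree six of the adjoint group of type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a non-zero mod $3$ cohomological invariant of degree six of the adjoint group of type $E_6$ which vanishes on every finite abelian subgroup, so that the splitting principle fails for simple algebraic groups.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Much of what is known about characteristic classes is obtained by restricting them to abelian subgroups. With rational coefficients, a characteristic class of a connected compact Lie group is determined by its restriction to a maximal torus. With coefficients in $\ZZ/p$, Quillen proved in \cite{Qui} that the elementary abelian subgroups suffice, up to nilpotent classes.

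In Galois cohomology, the role of characteristic classes is taken by the following objects. We work over the complex numbers and we fix a prime $p$.
\begin{df-no-num}[\cite{GMS}]
Let $G$ be a linear algebraic group. A mod $p$ cohomological invariant of $G$ of degree $d$ is a collection of maps
\[ u:H^1(F,G)\longrightarrow H^d(F,\ZZ/p), \]
one for each field $F\supset\CC$, which commute with field extensions.
\end{df-no-num}
Here every class of positive degree is nilpotent, hence a statement like the one of Quillen would be empty. The meaningful property is the exact one:
\begin{df-no-num}
The group $G$ satisfies the splitting principle at $p$ if the only mod $p$ invariant of $G$ whose restriction to every finite abelian subgroup of $G$ vanishes is the zero invariant.
\end{df-no-num}
Equivalently, an invariant should be determined by its values on the torsors over the fields $\CC((t_1))\cdots((t_r))$: see lemma \ref{lm:abelian} below, and \cite{ORS} for the relation between these torsors and finite abelian subgroups.

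Serre established the splitting principle for symmetric groups and Weyl groups (see \cite{GMS}). For arbitrary finite groups it is false, because of the unramified Brauer classes discovered by Saltman \cite{Sal} and described by Bogomolov \cite{Bog}. Classes of this kind do not exist for connected groups, again by \cite{Bog}. Moreover, the computations of \cite{GMS} and \cite{Gar} show that the principle holds for ${\rm SO}_n$, $\PGL_p$, $G_2$ and $F_4$, among others. In the opposite direction, Reichstein and Youssin \cite{RY} used finite abelian subgroups to bound the essential dimension of simple groups, and they asked for invariants accounting for their bounds.

In this paper we answer in the negative the question of whether simple groups satisfy the splitting principle. Our counterexample is a new invariant of an exceptional group.
\begin{thm-no-num}
Let $G$ be the adjoint simple group of type $E_6$ over $\CC$. Then:
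\begin{enumerate}
\item $G$ has a non-zero mod $3$ cohomological invariant $w$ of degree $6$.
\item Every mod $3$ cohomological invariant of $G$ of degree at least $3$, and in particular $w$, restricts to zero on every finite abelian subgroup of $G$.
\end{enumerate}
\end{thm-no-num}
\begin{rmk-no-num}
The Tits class $\alpha$ is a mod $3$ invariant of $G$ of degree $2$, and Merkurjev showed in \cite{Mer} that there is none of degree $3$. As far as we know, $\alpha$ was up to sign the only known non-zero mod $3$ invariant of $G$ of positive degree. The invariants of degree $5$ constructed in \cite{Sem} for type $E_8$ and in \cite{GHZ} for type ${}^2E_6$ are of a different nature: they are taken mod $2$, and they are defined only on the torsors satisfying some additional conditions.

Part (2) determines all that can be seen of the mod $3$ invariants of $G$ on abelian subgroups, namely $1$ and $\alpha$. We do not determine whether $w$ is the only further invariant.
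\end{rmk-no-num}
The invariant $w$ is given by a formula. Lift the Tits class of a $G$-torsor to an element $B$ of the Milnor group $K_2(F)$, and consider its divided powers $\gamma_2(B)$ and $\gamma_3(B)$. Divided powers mod $p$ are a known source of invariants (see \cite{Kah}, \cite{Via} and \cite{BM}), but here they give nothing, because both elements turn out to be divisible by $3$. The first divisibility, however, makes $\gamma_3(B)$ well defined mod $9$, and the second one allows us to set
\[ w:=\tfrac{1}{3}\gamma_3(B) \pmod 3. \]

The difficulty is to show that $w$ is not zero, as no torsor induced from an abelian subgroup can be used for this purpose. We evaluate $w$ on a non-abelian subgroup of order $3^6$ and we look at its ramification. Three consecutive residues lead us to the following statement:
\begin{kl-no-num}
Let $P$ be the group generated by $x_1,x_2,x_3$, subject to the relations $x_i^9=1$ and to the condition that the commutators $[x_i,x_j]$ are central of order dividing $3$. Let $\chi_i:P\to\ZZ/9$ be the characters defined by $\chi_i(x_j)=\delta_{ij}$. Then there are a field $\kappa\supset\CC$ and a continuous homomorphism $f:\Gal(\kappa)\to P$ such that
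\[ f^*(\chi_1\cup\chi_2\cup\chi_3)\neq 0 \quad\text{in } H^3(\kappa,\ZZ/9). \]
\end{kl-no-num}
The proof of the key lemma rests on a theorem of Peyre \cite{Pey99}, which says that a class of degree three of a finite group can vanish over every field only if its Bockstein is a Chern class. We apply it in the spirit of \cite{Pey08}, where groups of class two and exponent $p$ are treated: an involution of $P$ fixes all the Chern classes in degree four, and it changes the sign of our class.

\subsection*{Structure of the paper}
Section \ref{sec:divided} contains what we need on Milnor $K$-theory, together with the definition of a secondary operation on Brauer classes of square zero. In section \ref{sec:invariant} we construct $w$ and we prove the theorem, taking for granted proposition \ref{pr:abelian} and the key lemma \ref{lm:key}.

Proposition \ref{pr:abelian}, which is the second half of the theorem, is proved in section \ref{sec:abelian}. In section \ref{sec:chern} we study the Chern classes of the group $P$, and in section \ref{sec:key} we deduce the key lemma.

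\subsection*{Assumptions and notation}
All fields contain $\CC$, and all algebraic groups are linear and defined over $\CC$. The absolute Galois group of a field $F$ is denoted $\Gal(F)$.

We use $\exp(2\pi i/n)$ to identify $\mu_n^{\otimes j}$ with $\ZZ/n$, and we regard $\ZZ/n$ as a subgroup of $\QQ/\ZZ$. We set $\zeta:=\exp(2\pi i/3)$. The Kummer class of $a\in F^*$ is denoted $(a)$, and we identify $H^2(F,\ZZ/3)$ with the $3$-torsion of the Brauer group.

From now on, an invariant is a mod $3$ cohomological invariant. The invariants of degree $d$ of a group $G$ form a vector space $\Inv^d(G)$, and we write $\Inv^\bullet(G)$ for the direct sum of these spaces. An invariant of positive degree vanishes on the trivial torsor, because the base field is algebraically closed.

The field $\CC((t_1))\cdots((t_r))$ is denoted $L_r$. The commutator of two elements is $[x,y]:=xyx^{-1}y^{-1}$.

\section{Divided powers of Brauer classes}\label{sec:divided}
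In this section we introduce a torsion free version of Milnor $K$-theory, in which divided powers are easy to handle, and we use it to define the operation $\nu$ (definition \ref{df:nu}). We then look at this operation over the fields $L_r$.

\subsection{Definitions and first properties}
Let $K_*(F)$ be the Milnor $K$-theory of $F$. Its standard properties can be found in \cite[ch. 7]{GS}. By the norm residue theorem \cite{Voe}, the Galois symbol gives ring isomorphisms $K_*(F)/n\simeq H^*(F,\ZZ/n)$.
\begin{df}
We define $\Kb_*(F)$ as the quotient of the ring $K_*(F)$ by its torsion ideal. If $E$ is a finite product of fields, we define $\Kb_*(E)$ as the product of the rings attached to the factors.
\end{df}
Restriction, corestriction and residue homomorphisms all descend to $\Kb_*$.
\begin{prop}\label{pr:properties}
Let $r\geq 1$. We have:
\begin{enumerate}
\item The homomorphism $H^d(F,\ZZ/3^r)\to H^d(F,\QQ/\ZZ)$ is injective.
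\item The Galois symbol induces an isomorphism $\Kb_d(F)/3^r\simeq H^d(F,\ZZ/3^r)$.
\item Let $E$ be a Galois $F$-algebra with group $\ZZ/3=\langle\sigma\rangle$. Then $\Kb_*(F)\to\Kb_*(E)$ is injective. If we use it to regard $\Kb_*(F)$ as a subring of $\Kb_*(E)$, then $\cores_{E/F}=1+\sigma+\sigma^2$.
\end{enumerate}
\end{prop}
\begin{proof}
By the norm residue theorem, the reduction $H^{d-1}(F,\ZZ/3^{r+s})\to H^{d-1}(F,\ZZ/3^s)$ is surjective. The long exact sequence in cohomology shows then that
\begin{equation}\label{eq:inj}
H^d(F,\ZZ/3^r)\longrightarrow H^d(F,\ZZ/3^{r+s})
\end{equation}
is injective for every $s$, and (1) follows by passing to the limit.

The map (\ref{eq:inj}) sends the class of $x\in K_d(F)$ to the class of $3^sx$. Therefore an element killed by $3^s$ lies in $3^rK_d(F)$. The same is obviously true for an element whose order is prime to $3$, and this proves (2).

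The restriction followed by the corestriction is multiplication by $3$, which is injective on $\Kb_*(F)$. The composition in the other order is $1+\sigma+\sigma^2$. This proves (3).
\end{proof}
The element $\{a,a\}=\{a,-1\}$ is killed by $2$, hence every symbol $\{a,b\}$ has square zero in $\Kb_*(F)$. An element $B$ of $\Kb_2(F)$ is a sum of symbols $s_1+\dots+s_m$, which commute with each other, so that
\[ B^j=j!\sum_{i_1<\dots<i_j}s_{i_1}\cdots s_{i_j}. \]
We can then define $\gamma_j(B):=B^j/j!$ in the torsion free group $\Kb_{2j}(F)$. These are the divided powers of \cite{Kah} and \cite{Via}. They commute with field extensions and they satisfy
\[ \gamma_j(B+C)=\sum_{i=0}^j\gamma_i(B)\gamma_{j-i}(C),\qquad \gamma_j(nB)=n^j\gamma_j(B). \]
In particular:
\begin{equation}\label{eq:change}
\gamma_3(B+3C)=\gamma_3(B)+3\gamma_2(B)C+9B\gamma_2(C)+27\gamma_3(C).
\end{equation}
\begin{lm}\label{lm:well defined}
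Let $\beta\in H^2(F,\ZZ/3)$ be a class such that $\beta^2=0$, and let $B\in\Kb_2(F)$ be a lifting of $\beta$. Then the class of $\gamma_3(B)$ mod $9$ depends only on $\beta$.
\end{lm}
\begin{proof}
By hypothesis $2\gamma_2(B)=B^2$ is divisible by $3$, hence so is $\gamma_2(B)$. Any other lifting has the form $B+3C$, and we conclude by (\ref{eq:change}).
\end{proof}
\begin{df}\label{df:nu}
For $\beta$ and $B$ as above, we denote $\nu(\beta)$ the image of $\gamma_3(B)$ in $H^6(F,\ZZ/9)$.
\end{df}
By construction, $\nu$ commutes with field extensions.

\subsection{Iterated Laurent series}
Let $K$ be a finite extension of $L_r$. Its absolute Galois group is an open subgroup of $\Gal(L_r)\simeq\widehat{\ZZ}^r$, hence it is isomorphic to $\widehat{\ZZ}^r$. Therefore $H^*(K,\ZZ/3)$ is the exterior algebra on $H^1(K,\ZZ/3)$. These fields detect the invariants of finite abelian groups:
\begin{lm}\label{lm:abelian}
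Let $A=\ZZ/n_1\times\dots\times\ZZ/n_r$, and let $\xi_A$ be the $A$-torsor over $L_r$ obtained by extracting an $n_i^{\rm th}$ root of $t_i$ for each $i$. Then an invariant $u$ of $A$ is zero if and only if $u(\xi_A)=0$. If $A=(\ZZ/3)^r$, then $\Inv^\bullet(A)$ is the exterior algebra on $\Hom(A,\ZZ/3)$.
\end{lm}
\begin{proof}
This is well known. The generic fibre of the Kummer covering $\Gm^r\to\Gm^r$ with group $A$ is a versal torsor. The value of $u$ on it determines $u$, and it is unramified on $\Gm^r$ (see \cite[part I, sec. 11 and 12]{GMS}). The classes unramified on $\Gm^r$ form the exterior algebra on $(t_1),\dots,(t_r)$, which is mapped isomorphically onto $H^*(L_r,\ZZ/3)$. If $A=(\ZZ/3)^r$, each $(t_i)$ is the value of a character of $A$.
\end{proof}
\begin{rmk}\label{rmk:laurent}
In an exterior algebra over $\ZZ/3$, an element of degree two whose square is zero is decomposable. Hence, over $L_r$, every class $\beta$ with $\beta^2=0$ lifts to a single symbol, and $\nu(\beta)=0$. This is the reason why the invariant that we are going to construct is invisible on abelian subgroups.
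\end{rmk}

\section{The invariant of degree six}\label{sec:invariant}
In this section $G$ is the adjoint group of type $E_6$. Our goal is the following:
\begin{thm}\label{thm:main}
There exists a non-zero element $w$ in $\Inv^6(G)$. Moreover, every element of $\Inv^d(G)$ with $d\geq 3$ restricts to zero on every finite abelian subgroup of $G$.
\end{thm}
We first describe a subgroup $H$ which controls the $G$-torsors at the prime $3$, and we use it to define $w$ (definition \ref{df:w}). After that, we exhibit a torsor on which $w$ does not vanish.

\subsection{Setup}
Let $J$ be the $27$-dimensional space of triples of $3\times3$ complex matrices, endowed with the cubic form
\[ N(X_1,X_2,X_3):=\det X_1+\det X_2+\det X_3-{\rm tr}(X_1X_2X_3). \]
This is the norm of the split Albert algebra (see \cite[sec. 39]{KMRT}). Its stabilizer $\wt{G}\subset\GL(J)$ is the simply connected group of type $E_6$ (see \cite[sec. 7.3]{SV}), whose centre is the group of scalars $\mu_3$. We have $G=\wt{G}/\mu_3$.

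The \emph{Tits class} $\alpha(\xi)\in H^2(F,\ZZ/3)$ of a $G$-torsor $\xi$ is the image of $\xi$ under the connecting map of this central extension.

The form $N$ is preserved by the operators
\begin{align*}
\rho(g_1,g_2,g_3)&:(X_1,X_2,X_3)\longmapsto(g_1X_1g_2^{-1},\,g_2X_2g_3^{-1},\,g_3X_3g_1^{-1}),\qquad g_i\in\SL_3,\\
s&:(X_1,X_2,X_3)\longmapsto(X_2,X_3,X_1).
\end{align*}
They satisfy:
\begin{equation}\label{eq:rho}
s\,\rho(g_1,g_2,g_3)\,s^{-1}=\rho(g_2,g_3,g_1),\qquad \rho(\zeta,\zeta,\zeta)=1,\qquad \rho(1,\zeta^{-1},\zeta)=\zeta.
\end{equation}
The operator $\rho(g_1,g_2,g_3)$ is a scalar if and only if the $g_i$ are scalars whose product is $1$. Therefore the image of $\rho$ in $G$ is
\[ H^0=\SL_3^3/\{(c_1,c_2,c_3)\in\mu_3^3\text{ such that }c_1c_2c_3=1\}. \]
Let $H:=H^0\rtimes\langle s\rangle\subset G$, and let $\theta\in H^0$ be the image of $\rho(\zeta,1,1)$. Then $\theta$ is central in $H$, it has order $3$, and
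\[ H/\langle\theta\rangle=\PGL_3^3\rtimes\ZZ/3. \]
The torsors under this last group correspond to the pairs $(E,Q)$, where $E$ is a Galois $F$-algebra with group $\ZZ/3$ and $Q$ is an Azumaya $E$-algebra of degree $3$.
\begin{lm}\label{lm:reduction}
Let $\xi$ be a $G$-torsor over $F$.
\begin{enumerate}
\item After a finite extension of degree prime to $3$, the torsor $\xi$ is induced from an $H$-torsor.
\item If $\xi$ is induced from an $H$-torsor with associated pair $(E,Q)$, then for a suitable generator $\sigma$ of $\ZZ/3$ we have
\[ \cores_{E/F}[Q]=0,\qquad \alpha(\xi)_E=[Q]-\sigma[Q]. \]
\end{enumerate}
\end{lm}
\begin{proof}
A maximal torus $T$ of $H^0$ has rank $6$, hence it is maximal in $G$. The torsor $\xi$ is induced from a torsor $\eta$ under the normalizer $N_G(T)$ (see \cite[III.4.3]{Ser}). The groups $N_G(T)/T$ and $N_H(T)/T$ have order $51840$ and $6^3\cdot3=648$ respectively. Thus $\eta/N_H(T)$ is a finite \'etale $F$-scheme of degree $80$, and it has a point of degree prime to $3$. Over the residue field of this point, $\eta$ is induced from $N_H(T)$. This proves (1).

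Twisting $\End(\CC^3\otimes\CC^3\otimes\CC^3)$ by the torsor $(E,Q)$, we obtain the corestriction of $Q$. On the other hand, the linear action of $\SL_3^3\rtimes\ZZ/3$ on $\CC^3\otimes\CC^3\otimes\CC^3$ factors through $H$, hence this twisted algebra is split.

Over $E$ the given $H$-torsor is induced from $H^0$, and the three projections $H^0\to\PGL_3$ produce the three conjugates $Q_1,Q_2,Q_3$ of $Q$. The preimage of $H^0$ in $\wt{G}$ preserves the first summand of $J$, on which $\mu_3$ acts by scalars. The Tits class can therefore be computed using this summand, which is the tensor product of the standard representation of the first factor with the dual of the standard representation of the second one. We get $\alpha(\xi)_E=[Q_1]-[Q_2]$. As $\alpha(\xi)_E$ is invariant under $\ZZ/3$, this gives the second formula.
\end{proof}

\subsection{Construction of the invariant}
\begin{prop}\label{pr:divisible}
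Let $\xi$ be a $G$-torsor over $F$ and let $B\in\Kb_2(F)$ be a lifting of $\alpha(\xi)$. Then $B^2$ and $\gamma_3(B)$ are divisible by $3$ in $\Kb_*(F)$.
\end{prop}
\begin{proof}
By proposition \ref{pr:properties}.(2), we have to show that two classes in $H^*(F,\ZZ/3)$ vanish. This can be checked after an extension of degree prime to $3$, hence we can assume to be in the situation of lemma \ref{lm:reduction}.(2). We will compute in $\Kb_*(E)$, which contains $\Kb_*(F)$ by proposition \ref{pr:properties}.(3).

By Wedderburn's theorem \cite[th. 19.2]{KMRT}, algebras of degree $3$ are cyclic. Thus $[Q]$ lifts to a symbol $q\in\Kb_2(E)$. Set $q_i:=\sigma^iq$, so that $q_i^2=0$. The two formulas of lemma \ref{lm:reduction}.(2) say that there exist $c\in\Kb_2(F)$ and $y\in\Kb_2(E)$ such that
\begin{equation}\label{eq:relations}
q_0+q_1+q_2=3c,\qquad B-3y=q_0-q_1.
\end{equation}
Applying $\cores=1+\sigma+\sigma^2$ to the second identity and dividing by $3$, we find $\cores(y)=B$. If instead we first square it, we get $B^2-6By+9y^2=-2q_0q_1$, and then
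\[ 3B^2-6B^2+9\,\cores(y^2)=-2(q_0q_1+q_1q_2+q_2q_0)=-(3c)^2. \]
We deduce that $B^2=3(c^2+\cores(y^2))$, which is the first claim.

Next, the first identity of (\ref{eq:relations}) gives
\[ 2q_0q_1=(q_0+q_1)^2=(3c-q_2)^2=9c^2-6cq_2, \]
hence $q_0q_1$ is divisible by $3$ in $\Kb_4(E)$. Observe that $\gamma_2(q_0-q_1)=-q_0q_1$ and $\gamma_3(q_0-q_1)=0$. Formula (\ref{eq:change}) becomes:
\[ \gamma_3(B)=-3q_0q_1y+9(q_0-q_1)\gamma_2(y)+27\gamma_3(y). \]
Therefore $\gamma_3(B)=9x$ for some $x\in\Kb_6(E)$. Taking the corestriction we obtain $3\gamma_3(B)=9\,\cores(x)$, that is $\gamma_3(B)=3\,\cores(x)$.
\end{proof}
\begin{df}\label{df:w}
Let $\xi$ and $B$ be as in proposition \ref{pr:divisible}. We define $w(\xi)$ as the image of $\frac13\gamma_3(B)$ in $H^6(F,\ZZ/3)$.
\end{df}
By proposition \ref{pr:divisible} we have $\alpha(\xi)^2=0$, and $w(\xi)$ is sent to $\nu(\alpha(\xi))$ by the injective map $H^6(F,\ZZ/3)\to H^6(F,\ZZ/9)$. It follows that $w(\xi)$ does not depend on $B$ and that $w$ is an element of $\Inv^6(G)$. Moreover, $w(\xi)\neq0$ if and only if $\gamma_3(B)$ is not divisible by $9$.

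\subsection{Proof of the main theorem}
Let $e_j$, with $j\in\ZZ/3$, be the standard basis of $\CC^3$, and define $U,V\in\SL_3$ by $Ue_j=\zeta^je_j$ and $Ve_j=e_{j+1}$. Then $U^3=V^3=1$ and $[U,V]=\zeta$. Consider the following six elements of order $3$ in $\wt{G}$:
\begin{align*}
h_1&:=\rho(1,U^{-1},U), & h_2&:=\rho(1,V^{-1},V), & h_3&:=s,\\
z_1&:=\rho(V,V,V), & z_2&:=\rho(U^{-1},U^{-1},U^{-1}), & z_3&:=\rho(1,\zeta,\zeta).
\end{align*}
We will use the same symbols for their images in $G$. In particular, $z_3=\theta^{-1}$ in $G$.
\begin{lm}\label{lm:commutators}
In $\wt{G}$ we have:
\begin{enumerate}
\item $[h_1,h_2]=z_3$, $[h_2,h_3]=z_1$ and $[h_3,h_1]=z_2$.
\item $[z_i,z_j]=1$ and $[h_i,z_j]=\zeta^{\delta_{ij}}$ for all $i,j$.
\end{enumerate}
\end{lm}
\begin{proof}
Everything follows from (\ref{eq:rho}). We have $[h_1,h_2]=\rho(1,\zeta,\zeta)$ and
\[ [h_3,h_1]=\rho(U^{-1},U,1)\,\rho(1,U,U^{-1})=z_2. \]
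In the same way $[h_3,h_2]=z_1^{-1}$, and this proves (1).

Next, $[z_1,z_2]=\rho(\zeta,\zeta,\zeta)=1$, and $z_3$ commutes with the image of $\rho$. The pairs $(h_1,z_2)$, $(h_2,z_1)$, $(h_3,z_1)$ and $(h_3,z_2)$ visibly commute. Finally,
\[ [h_1,z_1]=[h_2,z_2]=\rho(1,\zeta^{-1},\zeta)=\zeta,\qquad [h_3,z_3]=\rho(\zeta,1,\zeta^{-1})=\zeta. \qedhere\]
\end{proof}
\begin{rmk}
The subgroup of $G$ generated by the $h_i$ is the special group $3^{3+3}$, which is familiar from the theory of Jordan subgroups (see \cite{Ale} and \cite{Gri}). We will only use the relations of lemma \ref{lm:commutators}.
\end{rmk}
Let $P$ be the group with generators $x_1,x_2,x_3$ and relations
\[ x_i^9=1,\qquad [x_i,x_j]^3=1,\qquad [[x_i,x_j],x_k]=1. \]
Its commutator subgroup $P'$ is central and killed by $3$, and $P/P'=(\ZZ/9)^3$. In particular, $P$ is a finite $3$-group. Let $\chi_i:P\to\ZZ/9$ be the character such that $\chi_i(x_j)=\delta_{ij}$.
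\begin{kl}\label{lm:key}
There are a field $\kappa\supset\CC$ and a continuous homomorphism $f:\Gal(\kappa)\to P$ such that $f^*(\chi_1\cup\chi_2\cup\chi_3)\neq0$ in $H^3(\kappa,\ZZ/9)$.
\end{kl}
The key lemma will be proved in section \ref{sec:key}. The other result that we need will be proved in section \ref{sec:abelian}:
\begin{prop}\label{pr:abelian}
Let $u\in\Inv^d(G)$ with $d\geq3$. Then $u$ vanishes on every $G$-torsor over $L_r$, for every $r$.
\end{prop}
\begin{proof}[Proof of theorem \ref{thm:main}]
The second assertion follows from proposition \ref{pr:abelian} and lemma \ref{lm:abelian}. It remains to find a torsor $\xi$ with $w(\xi)\neq0$.

Set $A:=(\ZZ/3)^3$, with coordinates $\psi_1,\psi_2,\psi_3$, and for $m\in A$ write $z^m:=z_1^{m_1}z_2^{m_2}z_3^{m_3}\in\wt{G}$. By lemma \ref{lm:commutators} there is a homomorphism
\[ \varphi:P\times A\longrightarrow G,\qquad (x_i,0)\longmapsto h_i,\quad (1,m)\longmapsto z^m. \]
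Let us compute the pullback along $\varphi$ of the extension $\wt{G}\to G$. For each $g\in P$, choose a lifting $\wt{g}\in\wt{G}$ of $\varphi(g,0)$, and write $\wt{g}\,\wt{g'}=\zeta^{e(g,g')}\wt{gg'}$. We lift $\varphi(g,m)$ to $z^m\wt{g}$. By lemma \ref{lm:commutators}.(2) we have:
\[ (z^m\wt{g})(z^{m'}\wt{g'})=\zeta^{e(g,g')+\sum_i\chi_i(g)m_i'}\,z^{m+m'}\wt{gg'}. \]
Thus the class of the pullback in $H^2(P\times A,\ZZ/3)$ is
\begin{equation}\label{eq:extension}
[e]+\sum_{i=1}^3\overline{\chi}_i\cup\psi_i,
\end{equation}
where $[e]$ comes from $P$ and $\overline{\chi}_i$ is the reduction of $\chi_i$ mod $3$.

Take $\kappa$ and $f$ as in the key lemma \ref{lm:key}, and choose $a_i\in\kappa^*$ such that $f^*\chi_i=(a_i)$ in $H^1(\kappa,\ZZ/9)$. Then $\{a_1,a_2,a_3\}$ is not divisible by $9$ in $\Kb_3(\kappa)$.

Let $F:=\kappa(t_1,t_2,t_3)$. The homomorphism $f$ and the cubic Kummer characters of $t_1,t_2,t_3$ define a homomorphism $\Gal(F)\to P\times A$. Composing it with $\varphi$, we get a $G$-torsor $\xi$ over $F$. By (\ref{eq:extension}), the Tits class of $\xi$ has a lifting of the form
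\[ B=B_0+\{a_1,t_1\}+\{a_2,t_2\}+\{a_3,t_3\},\qquad B_0\in\Kb_2(\kappa). \]
Therefore:
\[ \gamma_3(B)=\sum_{I\subset\{1,2,3\}}\gamma_{3-|I|}(B_0)\prod_{i\in I}\{a_i,t_i\}. \]
Let $\partial:\Kb_6(F)\to\Kb_3(\kappa)$ be the composition of the residues along $t_3=0$, $t_2=0$ and $t_1=0$. A summand which does not involve $t_i$ is killed by the corresponding residue, hence only $I=\{1,2,3\}$ contributes, and
\[ \partial\gamma_3(B)=\pm\{a_1,a_2,a_3\}. \]
We conclude that $\gamma_3(B)$ is not divisible by $9$, which means that $w(\xi)\neq0$.
\end{proof}
\begin{cor}\label{cor:kernel}
The restriction homomorphism
\[ \Inv^\bullet(G)\longrightarrow\prod_A\Inv^\bullet(A), \]
where $A$ ranges over the finite abelian subgroups of $G$, is not injective. Its kernel is $\oplus_{d\geq3}\Inv^d(G)$, and its image has a basis given by the restrictions of $1$ and $\alpha$.
\end{cor}
\begin{proof}
We have $\Inv^1(G)=0$ because $G$ is connected (see \cite[prop. 31.15]{KMRT}), and $\Inv^2(G)$ is generated by $\alpha$ (see \cite[th. 2.4]{BlM}). The restriction of $\alpha$ to the abelian subgroup $\langle h_1,z_1\rangle\subset G$ is, up to sign, the product of the two coordinate characters, because $[h_1,z_1]=\zeta$ in $\wt{G}$. It is not zero by lemma \ref{lm:abelian}. The rest is theorem \ref{thm:main}.
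\end{proof}

\section{Restriction to abelian subgroups}\label{sec:abelian}
In this section we prove proposition \ref{pr:abelian}. For the invariant $w$ it already follows from remark \ref{rmk:laurent}. To treat an arbitrary invariant, we first reduce to two elementary abelian subgroups of rank four (lemma \ref{lm:two subgroups}), and then we apply a theorem of Merkurjev on invariants of degree three.

\subsection{Torsors over iterated Laurent series}
By lemma \ref{lm:commutators}, the subgroups
\[ A_1:=\langle z_1,z_2,z_3,h_1\rangle,\qquad A_3:=\langle z_1,z_2,z_3,h_3\rangle \]
of $G$ are elementary abelian. They are contained in $H$ and they contain $\theta$. Their images in $H/\langle\theta\rangle$ have rank three, hence they have rank four.
\begin{lm}\label{lm:two subgroups}
After a finite extension of degree prime to $3$, every $G$-torsor over $L_r$ is induced from $A_1$ or from $A_3$.
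\end{lm}
\begin{proof}
By lemma \ref{lm:reduction}, over an extension $K/L_r$ of degree prime to $3$ the torsor is induced from an $H$-torsor, whose associated pair $(E,Q)$ satisfies $\cores_{E/K}[Q]=0$. Since $A_1$ and $A_3$ contain $\theta$, it is enough to show that the $H/\langle\theta\rangle$-torsor $(E,Q)$ is induced from the image of one of them.

Recall that $H^*(K,\ZZ/3)$ is an exterior algebra, and that the class of an algebra of degree $3$ is a decomposable element of it. Recall also that the algebras with class $x\cup y$ are those induced from the subgroup $\langle V,U\rangle\simeq(\ZZ/3)^2$ of $\PGL_3$ by the pair of characters $(x,y)$, up to a sign which is irrelevant here.

Suppose first that $E$ is split, so that $Q$ is a triple of $K$-algebras with $[Q_1]+[Q_2]+[Q_3]=0$. From $[Q_3]^2=0$ we get $[Q_1]\cup[Q_2]=0$, hence the decomposable elements $[Q_1]$ and $[Q_2]$ have a common factor. We can then find $x,y,y'\in H^1(K,\ZZ/3)$ such that
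\[ [Q_1]=x\cup y,\qquad [Q_2]=x\cup(y-y'),\qquad [Q_3]=x\cup(y+y'). \]
This says that the triple is induced from the subgroup of $\PGL_3^3$ generated by $(V,V,V)$, $(U,U,U)$ and $(1,U^{-1},U)$, which is the image of $A_1$.

Suppose now that $E$ is a field. Choose a basis $\tau_1,\dots,\tau_r$ of $\Gal(K)\simeq\widehat{\ZZ}^r$ such that $3\tau_1,\tau_2,\dots,\tau_r$ is a basis of $\Gal(E)$. Let $u_1,u_2,\dots,u_r$ and $u_1',u_2,\dots,u_r$ be the dual bases of $H^1(K,\ZZ/3)$ and $H^1(E,\ZZ/3)$. We have $\cores(u_1')=u_1$. Write $[Q]=\beta+u_1'\cup v$, where $\beta$ and $v$ only involve $u_2,\dots,u_r$. By the projection formula,
\[ 0=\cores[Q]=u_1\cup v, \]
hence $v=0$. Therefore $\beta$ is decomposable, and $Q\simeq Q_0\otimes_KE$ for a cyclic $K$-algebra $Q_0$ of degree $3$. This says that $(E,Q)$ is induced from the subgroup generated by $(V,V,V)$, $(U,U,U)$ and $s$, which is the image of $A_3$.
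\end{proof}

\subsection{Invariants of degree three and four}
Let $S$ be a semisimple group with maximal torus $T$. Denote ${\rm Q}(S)$ the group of integral quadratic forms on the cocharacter lattice of $T$ which are invariant under the Weyl group, and denote ${\rm Dec}(S)$ the subgroup generated by the second Chern classes of the representations of $S$. Over our base field, the theorem of Merkurjev takes the following form:
\begin{thm}[{\cite[th. 3.9]{Mer}}]\label{thm:merkurjev}
The group of invariants of $S$ with values in $H^3(-,\QQ/\ZZ)$ is isomorphic to ${\rm Q}(S)/{\rm Dec}(S)$.
\end{thm}
\begin{lm}\label{lm:degree three}
We have $\Inv^3(G)=0$ and $\Inv^3(H^0)=0$.
\end{lm}
\begin{proof}
By proposition \ref{pr:properties}.(1) and theorem \ref{thm:merkurjev}, it is enough to check that ${\rm Q}/{\rm Dec}$ has no $3$-torsion. For a simply laced simple group with Coxeter number $h$, let $q$ be the invariant form which takes the value $1$ on the coroots. The second Chern class of the adjoint representation is then $-2hq$.

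The case of $G$ is contained in \cite{Mer}: here $q$ takes the value $2/3$ on a minuscule coweight, hence ${\rm Q}(G)\subset3\ZZ q$, whereas ${\rm Dec}(G)$ contains $24q$.

An element of ${\rm Q}(H^0)$ has the form $d_1q_1+d_2q_2+d_3q_3$, where $q_i$ is the form $q$ of the $i^{\rm th}$ factor and the $d_i$ are integers. If $\varpi$ is a fundamental coweight of $\SL_3$, then $q(\varpi)=1/3$, and the permutations of $(\varpi,-\varpi,0)$ are cocharacters of $H^0$. Hence $3$ divides $d_i+d_j$ for all $i\neq j$, and so it divides each $d_i$. On the other hand, ${\rm Dec}(H^0)$ contains $6q_i$ for every $i$.
\end{proof}
\begin{lm}\label{lm:degree four}
Let $A\subset H^0$ be an elementary abelian $3$-subgroup of rank four which contains $\theta$. Then every $u\in\Inv^4(H^0)$ restricts to zero on $A$.
\end{lm}
\begin{proof}
As $\theta$ is central, a class $(t)\in H^1(F,\ZZ/3)$ acts on $H^1(F,H^0)$ through the multiplication $\langle\theta\rangle\times H^0\to H^0$. For an $H^0$-torsor $\eta$ over $F$, define
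\[ u'(\eta):=\partial_t\,u\big((t)\cdot\eta_{F((t))}\big), \]
where $\partial_t$ is the residue along $t=0$. Then $u'$ belongs to $\Inv^3(H^0)$, hence it is zero by lemma \ref{lm:degree three}.

Write $A=\langle\theta\rangle\times A'$. By lemma \ref{lm:abelian}, the restriction of $u$ to $A$ is $c$ times the product of the four coordinate characters, for some $c\in\ZZ/3$. Then the restriction of $u'$ to $A'$ is $\pm c$ times the product of the three coordinate characters of $A'$, and therefore $c=0$.
\end{proof}
The lemma above applies to $A_1$. It applies to $A_3$ after a conjugation:
\begin{lm}\label{lm:conjugate}
The group $A_3$ is conjugate in $G$ to a subgroup of $H^0$ which contains $\theta$.
\end{lm}
\begin{proof}
As a representation of $\SL_3^3$, the Lie algebra of $G$ is
\[ \mathfrak{sl}_3^{\oplus3}\oplus(\CC^3\otimes\CC^3\otimes\CC^3)\oplus(\CC^3\otimes\CC^3\otimes\CC^3)^\vee. \]
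The subspace fixed by $\theta$ is the first summand, hence $H^0$ is the identity component of the centralizer of $\theta$. The subspace fixed by $z_2$ also has dimension $6+9+9=24$.

By the classification of elements of finite order (see \cite[sec. 8.6]{Kac}), the centralizer of an element of order $3$ in $G$ has type $A_2^3$, $A_4A_1T_1$, $D_4T_2$, $A_5T_1$ or $D_5T_1$. These have dimension $24$, $28$, $30$, $36$ and $46$, and the first type occurs for a single conjugacy class, the one attached to the central node of the extended Dynkin diagram. Hence there is $g\in G$ such that $gz_2g^{-1}=\theta$.

By lemma \ref{lm:commutators}, the elements $z_1,z_2,z_3,h_3$ commute with $z_2$ already in $\wt{G}$. The centralizer of $z_2$ in $\wt{G}$ is connected, because $\wt{G}$ is simply connected (see \cite[th. 8.1]{Ste}). Thus $gA_3g^{-1}$ lies in a connected subgroup of the centralizer of $\theta$, and so in $H^0$.
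\end{proof}
\begin{proof}[Proof of proposition \ref{pr:abelian}]
Extensions of degree prime to $3$ induce injections on mod $3$ cohomology. By lemma \ref{lm:two subgroups}, it is then enough to show that $u$ restricts to zero on $A_1$ and $A_3$.

If $d=3$, we have $u=0$ by lemma \ref{lm:degree three}. If $d=4$, we apply lemmas \ref{lm:degree four} and \ref{lm:conjugate}, recalling that conjugate subgroups induce the same $G$-torsors. If $d\geq5$, the groups $A_1$ and $A_3$ have no non-zero invariants of degree $d$ by lemma \ref{lm:abelian}.
\end{proof}

\section{Chern classes of finite groups}\label{sec:chern}
In this section we recall the criterion of Peyre (proposition \ref{pr:peyre}), and we show that the Chern classes of $P$ in degree four are fixed by an involution (lemma \ref{lm:chern invariant}).

\subsection{Negligible classes of degree three}
Let $\Gamma$ be a finite group. The Bockstein homomorphism
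\[ \delta:H^3(\Gamma,\QQ/\ZZ)\longrightarrow H^4(\Gamma,\ZZ) \]
is an isomorphism.
\begin{df}
We denote $\Ch(\Gamma)$ the subgroup of $H^4(\Gamma,\ZZ)$ generated by the classes $c_2(M)$, where $M$ is an irreducible complex representation of $\Gamma$, and by the products of two elements of $H^2(\Gamma,\ZZ)$.
\end{df}
By the Whitney formula, $\Ch(\Gamma)$ contains the second Chern class of every virtual representation. The next result is due to Peyre (see \cite[cor. 3.1.3]{Pey99}, and also \cite{Tot} for the description of codimension two cycles in terms of Chern classes). We include the argument, as it is short.
\begin{prop}\label{pr:peyre}
Let $x\in H^3(\Gamma,\QQ/\ZZ)$ be a class such that $f^*x=0$ for every field $\kappa\supset\CC$ and every continuous homomorphism $f:\Gal(\kappa)\to\Gamma$. Then $\delta x$ belongs to $\Ch(\Gamma)$.
\end{prop}
\begin{proof}
Take a representation $W$ of $\Gamma$ with an invariant open subset $W^\circ$ on which the action is free and whose complement has codimension at least $3$. Set $X:=W^\circ/\Gamma$. In degree at most $4$, the singular cohomology of $X$ coincides with the cohomology of $\Gamma$.

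The hypothesis, applied to $\kappa=\CC(X)$, says that $x$ vanishes on the complement of a divisor $D\subset X$. Let $Z$ be the singular locus of $D$. On $X\setminus Z$, the class $x$ is the Gysin image of a class $y\in H^1(D\setminus Z,\QQ/\ZZ)$. The Bockstein of $y$ is the first Chern class of the algebraic line bundle of finite order associated to $y$. Therefore the restriction of $\delta x$ to $X\setminus Z$ is the class of an algebraic cycle. The kernel of $H^4(X,\ZZ)\to H^4(X\setminus Z,\ZZ)$ is generated by the classes of the components of $Z$ of codimension two, hence $\delta x=\sum n_i[Y_i]$ for some subvarieties $Y_i\subset X$ of codimension two.

We have $c_1(\mathcal{O}_{Y_i})=0$ and $c_2(\mathcal{O}_{Y_i})=-[Y_i]$ (see \cite[sec. 15.3]{Ful}), so that $\delta x$ is the second Chern class of an element of the Grothendieck group $K_0(X)$. By localization and homotopy invariance, $K_0(X)=K_0^\Gamma(W^\circ)$ is a quotient of the representation ring of $\Gamma$. This concludes the proof.
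\end{proof}

\subsection{An involution of $P$}
The commutators in $P$ are central, hence $[x_i^{-1},x_j^{-1}]=[x_i,x_j]$. It follows that the formulas $\iota(x_i)=x_i^{-1}$ define an automorphism $\iota$ of $P$ of order two, which is the identity on $P'$ and is multiplication by $-1$ on $P/P'$.

Every finite abelian $3$-group on which $\iota$ acts is the direct sum of the subgroup of \emph{even} elements, on which $\iota=1$, and of the subgroup of \emph{odd} elements, on which $\iota=-1$.
\begin{lm}\label{lm:chern invariant}
Every element of $\Ch(P)$ is even.
\end{lm}
\begin{proof}
The group $H^2(P,\ZZ)\simeq\Hom(P/P',\CC^*)$ consists of odd elements. Hence the subgroup $\Pi\subset\Ch(P)$ generated by their products consists of even elements.

Let $M$ be an irreducible representation of $P$. The central subgroup $P'$ acts on $M$ by a character, and it acts on $\iota^*M$ by the same character. Therefore $\Hom_\CC(M,\iota^*M)$ is a representation of the abelian group $P/P'$, and it contains a one-dimensional subrepresentation $\Lambda$. By Schur's lemma, the evaluation $M\otimes\Lambda\to\iota^*M$ is an isomorphism. If $n=\dim M$, we deduce:
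\[ \iota^*c_2(M)=c_2(M)+(n-1)c_1(M)c_1(\Lambda)+\binom{n}{2}c_1(\Lambda)^2. \]
Thus $\iota$ acts trivially both on $\Pi$ and on $\Ch(P)/\Pi$, and the odd part of $\Ch(P)$ is zero.
\end{proof}

\section{The key lemma}\label{sec:key}
In this section we complete the proof of theorem \ref{thm:main}. We recall the statement that is still missing:
\begin{kl-no-num}
There are a field $\kappa\supset\CC$ and a continuous homomorphism $f:\Gal(\kappa)\to P$ such that $f^*(\chi_1\cup\chi_2\cup\chi_3)\neq0$ in $H^3(\kappa,\ZZ/9)$.
\end{kl-no-num}

\subsection{Proof of the key lemma}
Let $\omega$ be the image of $\chi_1\cup\chi_2\cup\chi_3$ in $H^3(P/P',\QQ/\ZZ)$, and let $\omega_P$ be its inflation to $P$. As $\iota^*\chi_i=-\chi_i$, both classes are odd.
\begin{rmk}
The mod $3$ reductions of the classes $\chi_i\cup\chi_j$ vanish on $P$, hence so does $3\omega$. The point is that nothing more is lost, neither in the passage from $P/P'$ to $P$ nor in the passage from $P$ to a field. In both steps the possible additional relations are even. This is where we use that $3$ is an odd prime.
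\end{rmk}
\begin{lm}\label{lm:inflation}
The class $\omega_P$ is not zero.
\end{lm}
\begin{proof}
The pullback of $\omega$ along the projection $\ZZ^3\to(\ZZ/9)^3=P/P'$ is the element $1/9$ of $H^3(\ZZ^3,\QQ/\ZZ)\simeq\QQ/\ZZ$. Hence $\omega$ has order $9$.

Consider the Hochschild-Serre spectral sequence
\[ E_2^{i,j}=H^i(P/P',H^j(P',\QQ/\ZZ))\Longrightarrow H^{i+j}(P,\QQ/\ZZ), \]
on which $\iota$ acts. The kernel of the inflation $E_2^{3,0}\to H^3(P,\QQ/\ZZ)$ contains $d_2(E_2^{1,1})$, and its quotient by this subgroup is $d_3(E_3^{0,2})$.

The group $E_3^{0,2}$ is contained in $H^2(P',\QQ/\ZZ)$, on which $\iota$ acts trivially. Therefore every odd element of the kernel lies in $d_2(E_2^{1,1})$. But $E_2^{1,1}=H^1(P/P',\Hom(P',\QQ/\ZZ))$ is killed by $3$, because $P'$ is. As $\omega$ is odd and has order $9$, it does not belong to the kernel.
\end{proof}
\begin{proof}[Proof of key lemma \ref{lm:key}]
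By lemma \ref{lm:inflation}, the class $\delta\omega_P$ is a non-zero odd element of $H^4(P,\ZZ)$. By lemma \ref{lm:chern invariant}, it does not belong to $\Ch(P)$. Proposition \ref{pr:peyre} then gives a field $\kappa$ and a homomorphism $f:\Gal(\kappa)\to P$ such that $f^*\omega_P\neq0$ in $H^3(\kappa,\QQ/\ZZ)$. This class is the image of $f^*(\chi_1\cup\chi_2\cup\chi_3)\in H^3(\kappa,\ZZ/9)$, which is therefore not zero.
\end{proof}

\end{document}
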